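\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\id}{Id}
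\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The diameter two property in tensor products]{Integral representations and the failure of the diameter two property in projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the diameter two property is not preserved by projective tensor products, even when both factors have it. This settles the remaining projective case of a question of Abrahamsen, Lima and Nygaard. The counterexample is a renorming $X$ of $c_0$ for which the unit ball of $X\widehat{\otimes}_\pi X$ has a point of weak-to-norm continuity. That point is an integral projective norm-attaining tensor represented by an atomless measure. Moreover, we prove that the spaces $\ell_1(I)$ are the only spaces with the Radon-Nikod\'ym property whose projective tensor products preserve the diameter two property. Finally, we obtain weakly open sets of arbitrarily small diameter even when one factor has the Daugavet property and the other has the diametral diameter two property. All results hold for real and complex scalars.
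\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{diameter two property} (D2P, for short) if every nonempty relatively weakly open subset of its unit ball has diameter two. Asking the same of slices gives the weaker \emph{local} diameter two property (LD2P), and asking it of convex combinations of slices gives the \emph{strong} diameter two property (SD2P). These properties are extreme opposites of the Radon-Nikod\'ym property, the convex point of continuity property and strong regularity. All three hold in $c_0$, in $L_1[0,1]$ and in every space with the Daugavet property \cite{ALN}, and no two of them are equivalent \cite{BLR1,BLR2}.

Abrahamsen, Lima and Nygaard asked how these properties behave under tensor products \cite[Question (b)]{ALN}. For the projective norm, two of the three cases are understood. The LD2P passes to $X\pten Y$ from either factor \cite{ALN}. The SD2P passes to $X\pten Y$ when both factors have it \cite[Corollary 3.6]{BLR3}, but not from a single factor \cite{LLR}. The third case is the following.

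\begin{question}\label{q:main}
Does $X\pten Y$ have the D2P whenever $X$ has it? Does it, at least, when both $X$ and $Y$ have it?
\end{question}

To our knowledge both parts have remained open, and the partial answers have all been positive. Acosta, Becerra Guerrero and Rodr\'iguez-Palacios \cite{ABR} showed that $C(K)\pten Y$ has the D2P for every infinite compact space $K$ and every $Y$. In particular, the spaces $L_\infty\pten\ell_p^n$, used in \cite{LLR} as counterexamples for the SD2P, do have the D2P. Rueda Zoca \cite{Rueda} proved that $X\pten Y$ has even the diametral diameter two property (DD2P) whenever $X$ has the weak operator Daugavet property; see \cite{GMR} for further positive results on tensor products. Very recently, Hamad \cite{Hamad2} showed that the Daugavet property is not preserved by projective tensor products. This does not decide Question \ref{q:main}, because the projective tensor product of two Daugavet spaces always has the SD2P.

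In this paper we answer both parts of Question \ref{q:main} in the negative. The difficulty is that all slices of the tensor product have diameter two, and that each term of an optimal series representation of a tensor can be moved far away without leaving a given weak neighbourhood. We overcome it with the \emph{integral projective norm-attaining tensors} of Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an \cite{ADGJR}. Their key observation \cite[Proposition 2.4]{ADGJR} is that an optimal representing measure lives on the set where a norming bilinear form equals one. We arrange for this set to be a curve on which the tensor determines the measure, and we show that this uniqueness is stable under weak perturbations. Every tensor of the ball that is weakly close to the given one must then spread its mass along the curve. In our spaces the directions responsible for the D2P at different points of the curve are almost disjoint vectors of $c_0$, so their averages are small.

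Some ingredients have earlier sources. Averaging disjoint vectors of $c_0$ to produce small sets goes back to Argyros, Odell and Rosenthal \cite{AOR}, and it underlies the renormings in \cite{BLR1,BLR2}. Strictly convex arcs are used to obstruct norm attainment in \cite[Remark 5.7(2)]{Godefroy} and \cite[Theorem 4.9]{ADGJR}. A continuous decomposition along a curve which cannot be made countable appears, for separable quantum states, in \cite{HSW}.

In Section \ref{section:rigid} we describe the weak neighbourhoods of tensors with a rigid integral representation. Section \ref{section:small} contains the answer to Question \ref{q:main}, and Section \ref{section:daugavet} deals with factors having the Daugavet property. The main results are the following.
\begin{itemize}
\item There is a space $X$ isomorphic to $c_0$ and with the D2P such that the unit balls of $X\pten X$ and $X\pten\ell_2^2$ have points of continuity (Theorem \ref{thm:pc}).
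\item If $Y$ has the Radon-Nikod\'ym property, then $X\pten Y$ has the D2P for all $X$ with the D2P if and only if $Y$ is isometric to some $\ell_1(I)$. This follows from an exact formula for the smallest possible diameter (Theorem \ref{thm:rnp}).
\item There are $X$ with the DD2P and $Y$ with the Daugavet property such that $B_{X\pten Y}$ has weakly open subsets of arbitrarily small diameter (Theorem \ref{thm:daugavet}).
\item If $Y$ is locally uniformly rotund, then $X\pten Y$ has the D2P for all $X$ with the Daugavet property if and only if $Y$ embeds isometrically into an $L_1$-space (Theorem \ref{thm:L1}).
\end{itemize}

\subsection{Notation and preliminaries}

All Banach spaces are nonzero, and they may be real or complex. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, $\T$ for the set of scalars of modulus one, and $(z_n)$ for the unit vector basis of $c_0$. If $K$ is a compact metric space, $\cP(K)$ is the set of Borel probability measures on $K$ with the weak$^*$ topology.

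By a \emph{weakly open subset of $B_X$} we mean a nonempty relatively weakly open one. We put
\[
d(X)=\inf\{\diam W : W \text{ is a weakly open subset of } B_X\},
\]
so that $X$ has the D2P exactly when $d(X)=2$. A \emph{point of continuity} of $B_X$ is a point that lies in weakly open subsets of $B_X$ of arbitrarily small diameter. The space $X$ has the \emph{DD2P} \cite{BLR4} if $\sup_{\xi'\in W}\|\xi-\xi'\|=2$ whenever $W$ is a weakly open subset of $B_X$ and $\xi\in W\cap S_X$. This implies the D2P.

The space $X$ has the \emph{Daugavet property} if $\|\id+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By \cite{KSSW,Shv}, this holds if and only if
\begin{equation}\label{eq:daugavet}
\{\xi\in B_X:\|h+\xi\|>2-\eps\}\ \text{ is weakly dense in } B_X
\end{equation}
for all $h\in S_X$ and $\eps>0$. It implies both the DD2P and the SD2P.

We use the following facts on tensor products; see \cite{Ryan} for the first two.
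\begin{itemize}
\item[(a)] The convex combinations of tensors $\xi\otimes\zeta$ with $\xi\in B_X$, $\zeta\in B_Y$ are dense in $B_{X\pten Y}$. The dual of $X\pten Y$ is the space of bounded bilinear forms on $X\times Y$.
\item[(b)] We have $\|S\otimes T\|=\|S\|\|T\|$ for operators $S,T$. Hence the projective norm does not increase when the factors are enlarged. If $E$ and $F$ are $1$-complemented in $X$ and $Y$, then $E\pten F$ is isometrically a $1$-complemented subspace of $X\pten Y$.
\item[(c)] If a weakly open subset $W$ of $B_{X\pten Y}$ contains a convex combination $\sum_k\lambda_k\xi_k\otimes\zeta_k$ as in (a), then $\sum_k\lambda_kW_k\otimes\zeta_k\subseteq W$ for some weakly open subsets $W_k\ni\xi_k$ of $B_X$. This is because the sum depends weakly continuously on $(\xi_k)_k$.
\end{itemize}

We also need Krivine's form of Grothendieck's inequality. There is a universal constant $\kappa$ such that, for all Banach lattices $M,N$ and all finite families $a_i\in M$, $b_i\in N$, $\lambda_i\geq0$,
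\begin{equation}\label{eq:krivine}
\Big\|\sum_i\lambda_i a_i\otimes b_i\Big\|_{M\pten N}
\leq\kappa\,\Big\|\Big(\sum_i\lambda_i|a_i|^2\Big)^{1/2}\Big\|\,
\Big\|\Big(\sum_i\lambda_i|b_i|^2\Big)^{1/2}\Big\|.
\end{equation}
For real scalars, apply \cite[Theorem 1.f.14]{LT} to a norming operator from $M$ to $N^*$, and then the lattice Cauchy-Schwarz inequality \cite[Proposition 1.d.2]{LT}. The complex case follows by separating real and imaginary parts.

\section{Rigid integral representations}\label{section:rigid}

Following \cite{ADGJR}, a tensor $u\in E\pten F$ is \emph{integral projective norm-attaining} if it is the Bochner integral of $(e,f)\mapsto e\otimes f$ against a positive Borel measure on $B_E\times B_F$ of mass $\|u\|$. Such a measure is said to \emph{witness} $u$. In this section we study a situation where the witness is unique, up to rotations, in a stable way.

\subsection{Definition}

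\begin{definition}\label{def:rigid}
Let $E,F$ be Banach spaces and $K$ a nonempty compact metric space. Let $x\colon K\to S_E$ and $y\colon K\to S_F$ be continuous, and let $A$ be a bilinear form of norm one on $E\times F$. For $\mu\in\cP(K)$ put
\[
u_\mu=\int_K x(t)\otimes y(t)\,d\mu(t)\in E\pten F.
\]
We call $(K,x,y,A)$ a \emph{rigid system} in $E\times F$ if the following hold.
\begin{itemize}
\item[(R1)] $A(x(t),y(t))=1$ for all $t\in K$. Moreover, every sequence $(g_m,h_m)$ in $B_E\times B_F$ with $A(g_m,h_m)\to1$ has a subsequence converging in norm to $(\theta x(t),\overline\theta y(t))$ for some $\theta\in\T$ and $t\in K$.
\item[(R2)] If $s\neq t$, then $x(s)\notin\T x(t)$ and $y(s)\notin\T y(t)$.
\item[(R3)] The map $\mu\mapsto u_\mu$ is injective on $\cP(K)$.
\end{itemize}
\end{definition}

\begin{remark}
The definition is symmetric in $E$ and $F$. Since $A(u_\mu)=1$, each $u_\mu$ is an integral projective norm-attaining tensor of norm one. By \cite[Proposition 2.4]{ADGJR} and (R1), any witness of $u_\mu$ is concentrated on the pairs $(\theta x(t),\overline\theta y(t))$. By (R2) and (R3), its distribution in the variable $t$ is $\mu$.
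\end{remark}

The following finite example will be used several times.

\begin{example}\label{ex:finite}
Let $y_1,\dots,y_n$ be pairwise linearly independent points of $B_F$, strongly exposed by $y_1^*,\dots,y_n^*\in S_{F^*}$. Let $K=\{1,\dots,n\}$, let $x(k)=e_k$ be the $k$-th unit vector of $\ell_1$, let $y(k)=y_k$, and put
\[
A(e,f)=\sum_{k=1}^n e(k)\,y_k^*(f).
\]
This is a rigid system in $\ell_1\times F$. Only the second part of (R1) needs an argument. If $A(g_m,h_m)\to1$, then $\sum_{k\leq n}|g_m(k)|\to1$. So we may assume that $(g_m)$ converges to a unit vector $g$ supported on $K$. If $g(k)\neq0$ and $\theta_k=g(k)/|g(k)|$, convexity gives $y_k^*(\theta_kh_m)\to1$, that is, $h_m\to\overline{\theta_k}y_k$. This can happen for only one $k$, and then $g=\theta_ke_k$.
\end{example}

\subsection{Basic properties}

We first note that a vector of $B_E$ can be almost normed by the functionals $A(\cdot,y(t))$ only for $t$ in a small set.

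\begin{lemma}\label{lem:separation}
Let $(K,x,y,A)$ be a rigid system in $E\times F$. For every $r>0$ there is $\gamma>0$ such that, for all $g\in B_E$, the set
\[
\{t\in K:|A(g,y(t))|>1-\gamma\}
\]
has diameter at most $r$.
\end{lemma}

\begin{proof}
Otherwise there are $g_m\in B_E$ and sequences $s_m\to s$, $t_m\to t$ in $K$, with $s\neq t$, such that $|A(g_m,y(s_m))|\to1$ and $|A(g_m,y(t_m))|\to1$. Choose $\sigma_m\in\T$ with $A(g_m,\sigma_my(s_m))\to1$. By (R1), a subsequence of $(g_m,\sigma_my(s_m))$ converges to some $(\theta x(s'),\overline\theta y(s'))$. Then $y(s)\in\T y(s')$, so $s'=s$. Thus this subsequence of $(g_m)$ converges to a point of $\T x(s)$. The same argument along a further subsequence shows that the limit lies in $\T x(t)$, which contradicts (R2).
\end{proof}

The next result is our main tool. It describes the weak neighbourhoods of $u_\mu$ after the two factors have been enlarged.

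\begin{theorem}\label{thm:local}
Let $P\colon X\to E$ and $Q\colon Y\to F$ be norm-one projections onto subspaces, and let $(K,x,y,A)$ be a rigid system in $E\times F$. Let $\mu\in\cP(K)$, let $\cV$ be a neighbourhood of $\mu$, and let $0<\eta\leq1$. Then there is a weakly open subset $W$ of $B_{X\pten Y}$, containing $u_\mu$, with the following property.

For every $w\in W$ there are finitely many $t_i\in K$, $\xi_i\in B_X$, $\zeta_i\in B_Y$ and $\lambda_i\geq0$ with $\sum_i\lambda_i=1$ such that, writing $a_i=\xi_i-P\xi_i$ and $b_i=\zeta_i-Q\zeta_i$,
\begin{itemize}
\item[(1)] $\nu:=\sum_i\lambda_i\delta_{t_i}$ belongs to $\cV$;
\item[(2)] $\|P\xi_i-x(t_i)\|\leq\eta$ and $\|Q\zeta_i-y(t_i)\|\leq\eta$ for all $i$;
\item[(3)] $\displaystyle\Big\|w-u_\mu-\sum_i\lambda_i\big(a_i\otimes y(t_i)+x(t_i)\otimes b_i+a_i\otimes b_i\big)\Big\|\leq\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $\nu\mapsto u_\nu$ is weak$^*$-to-weak continuous. Its values lie in the closed convex hull of $\{x(t)\otimes y(t):t\in K\}$, which is norm compact, so it is weak$^*$-to-norm continuous. We may therefore assume that $\cV$ is open and that $\|u_\nu-u_\mu\|\leq\eta/2$ for all $\nu\in\cV$.

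By (R3), the compact set $\{u_\nu:\nu\notin\cV\}$ does not contain $u_\mu$. Hence there are $\alpha>0$ and functionals $B_1,\dots,B_m$ of norm at most one on $X\pten Y$ such that
\begin{equation}\label{eq:detect}
\max_l|B_l(u_\nu-u_\mu)|<2\alpha\quad\Longrightarrow\quad\nu\in\cV.
\end{equation}
The projection $R=P\otimes Q$ fixes every $u_\nu$, so we may assume that $B_l=B_l\circ R$.

Put $\tau=\min\{\alpha/5,\eta/12\}$. By (R1) there is $\beta>0$ such that every $(e,f)\in B_E\times B_F$ with $\re A(e,f)>1-\beta$ satisfies
\begin{equation}\label{eq:near}
\|\overline\theta e-x(t)\|\leq\tau\quad\text{and}\quad\|\theta f-y(t)\|\leq\tau
\end{equation}
for some $\theta\in\T$ and $t\in K$. Define
\[
W=\Big\{w\in B_{X\pten Y}:\ \re A(Rw)>1-\beta\tau,\ \ \max_l|B_l(w-u_\mu)|<\alpha\Big\}.
\]
This set contains $u_\mu$.

Given $w\in W$, choose a convex combination $\sum_i\lambda_i\xi_i\otimes\zeta_i\in W$ within $\tau$ of $w$, where $\xi_i\in B_X$ and $\zeta_i\in B_Y$. The indices with $\re A(P\xi_i,Q\zeta_i)\leq1-\beta$ have total weight less than $\tau$. For these indices, pick any $t_i\in K$ and replace $(\xi_i,\zeta_i)$ by $(x(t_i),y(t_i))$. For each remaining index, take $\theta_i$ and $t_i$ as in \eqref{eq:near} for the pair $(P\xi_i,Q\zeta_i)$, and replace $(\xi_i,\zeta_i)$ by $(\overline{\theta_i}\xi_i,\theta_i\zeta_i)$. This does not change $\xi_i\otimes\zeta_i$. After these replacements (2) holds with $\tau$ in place of $\eta$, and $w'=\sum_i\lambda_i\xi_i\otimes\zeta_i$ satisfies
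\[
\|w-w'\|\leq3\tau\qquad\text{and}\qquad\|Rw'-u_\nu\|\leq2\tau.
\]
It follows that $|B_l(u_\nu-u_\mu)|<\alpha+5\tau\leq2\alpha$ for all $l$, and \eqref{eq:detect} gives (1).

Finally, $x(t_i)+a_i$ is within $\tau$ of $\xi_i$, and $y(t_i)+b_i$ is within $\tau$ of $\zeta_i$. Therefore
\[
\Big\|w'-\sum_i\lambda_i(x(t_i)+a_i)\otimes(y(t_i)+b_i)\Big\|\leq\tau+(1+\tau)\tau\leq3\tau.
\]
Expanding the products, we see that the left-hand side of (3) is at most $6\tau+\|u_\nu-u_\mu\|\leq\eta$.
\end{proof}

\section{On the existence of small weakly open sets}\label{section:small}

We now embed a separable space $E$ into a space with the D2P in such a way that the vectors $a_i$ of Theorem \ref{thm:local} are almost disjoint for distant values of $t_i$. We apply this first to atomless measures and then to finitely supported ones.

\subsection{\texorpdfstring{$c_0$}{c0}-type extensions}

Let $E$ be separable. Fix a dense sequence $(v_n)$ in $B_E$ in which every term occurs infinitely often. We denote by $\cS(E)$ the space $E\oplus c_0$ with the norm
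\begin{equation}\label{eq:norm}
\|(e,a)\|=\sup\big\{|\psi(e)|+(1-|\psi(v_n)|)\,|a(n)|\ :\ \psi\in B_{E^*},\ n\in\N\big\}.
\end{equation}
Since $\psi=0$ is allowed, we have
\[
\max\{\|e\|,\|a\|_\infty\}\leq\|(e,a)\|\leq\|e\|+\|a\|_\infty.
\]
So $E$ and $c_0$ are isometrically subspaces of $\cS(E)$, and both coordinate projections have norm one.

\begin{lemma}\label{lem:S}
Let $E$ be a separable Banach space.
\begin{itemize}
\item[(1)] $\cS(E)$ has the D2P.
\item[(2)] Let $(K,x,y,A)$ be a rigid system in $E\times F$ and let $r>0$. There are $\gamma>0$ and open sets $K_n\subseteq K$ of diameter at most $r$ such that
\[
|a(n)|\leq\chi_{K_n}(t)+\gamma^{-1}\|e-x(t)\|
\]
for all $(e,a)\in B_{\cS(E)}$, $t\in K$ and $n\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A weakly open subset $W$ of the ball contains a point of norm less than one. By density, it contains a point $(v_m,a)$ with $a$ finitely supported. There are infinitely many $n$ with $v_n=v_m$ and $a(n)=0$. For these $n$ we have $\|(v_m,a\pm z_n)\|\leq1$, because the terms of \eqref{eq:norm} with index $n$ equal one and the other terms are unchanged. Since $(z_n)$ is weakly null, both points $(v_m,a\pm z_n)$ lie in $W$ for some such $n$. Their distance is two.

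(2) Take $\gamma$ from Lemma \ref{lem:separation}, put $\psi_t=A(\cdot,y(t))\in B_{E^*}$, and let $K_n=\{t:|\psi_t(v_n)|>1-\gamma\}$. If $t\in K_n$, the estimate holds because $|a(n)|\leq1$. If $t\notin K_n$, then \eqref{eq:norm} and $\psi_t(x(t))=1$ give
\[
\gamma|a(n)|\leq(1-|\psi_t(v_n)|)|a(n)|\leq1-|\psi_t(e)|\leq\|e-x(t)\|.\qedhere
\]
\end{proof}

\subsection{Points of continuity}

The following theorem answers Question \ref{q:main}.

\begin{theorem}\label{thm:pc}
\leavevmode
\begin{itemize}
\item[(1)] There is a Banach space $X$, isomorphic to $c_0$ and with the D2P, such that the unit balls of $X\pten X$ and $X\pten\ell_2^2$ have points of continuity. In particular, $d(X\pten X)=d(X\pten\ell_2^2)=0$.
\item[(2)] For every smooth and uniformly convex space $Y$ with $\dim Y\geq2$ there is a Banach space $X$, isomorphic to $c_0$ and with the D2P, such that $B_{X\pten Y}$ has a point of continuity.
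\end{itemize}
\end{theorem}

We will deduce it from a general statement on atomless measures.

\begin{proposition}\label{prop:atomless}
Let $(K,x,y,A)$ be a rigid system in $E\times F$, with $E$ separable, and let $\mu\in\cP(K)$ be atomless. Then $u_\mu$ is a point of continuity of the unit ball of $\cS(E)\pten F$. If $F$ is separable, the same holds in $\cS(E)\pten\cS(F)$.
\end{proposition}

\begin{proof}
We prove the second statement. The first has the same proof, with $Q=\id$ and all $b_i=0$.

Fix $0<\eps<1$. Choose $N$ such that each of the compact sets $x(K)$ and $y(K)$ contains an $\eps$-net with at most $N$ points, and put $\beta=\eps/N$. Since $\mu$ is atomless, $K$ is covered by finitely many open sets $U_l$ with $\mu(\overline{U_l})<\beta$. The set
\[
\cV=\{\nu\in\cP(K):\nu(\overline{U_l})<\beta\text{ for all }l\}
\]
is an open neighbourhood of $\mu$. Let $r>0$ be such that every subset of $K$ of diameter at most $r$ lies in some $U_l$. Apply Lemma \ref{lem:S}(2) with this $r$ to both $\cS(E)$ and $\cS(F)$, and let $\gamma$ be the smaller of the two constants. Take $W$ from Theorem \ref{thm:local} for $\cV$ and $\eta=\min\{\eps,\beta\gamma\}$.

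Let $w\in W$, and use the notation of that theorem. The vectors $a_i$ and $b_i$ lie in $B_{c_0}$, and for every $n$ we have
\begin{equation}\label{eq:spread}
\sum_i\lambda_i|a_i(n)|\leq\nu(K_n)+\eta/\gamma\leq2\beta.
\end{equation}
The same bound holds for the $b_i$. Replace each $y(t_i)$ by a nearest point of the net, and group the indices according to that point. By \eqref{eq:spread}, the sum of the $\lambda_ia_i$ over each group has norm at most $2\beta$. Hence
\[
\Big\|\sum_i\lambda_ia_i\otimes y(t_i)\Big\|\leq\eps+2N\beta=3\eps.
\]
In the same way, $\|\sum_i\lambda_ix(t_i)\otimes b_i\|\leq3\eps$. Since $|a_i|^2\leq|a_i|$ and $|b_i|^2\leq|b_i|$, inequalities \eqref{eq:krivine} and \eqref{eq:spread} give
\[
\Big\|\sum_i\lambda_ia_i\otimes b_i\Big\|_{c_0\pten c_0}\leq2\kappa\beta\leq2\kappa\eps.
\]
Therefore $\|w-u_\mu\|\leq(7+2\kappa)\eps$ for every $w\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
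We start with (2). Let $K=[0,\frac12]$, and index the coordinates of $c_0$ from $0$ in this proof. Fix linearly independent $y_0^*,y_1^*\in S_{Y^*}$, and define $T\colon c_0\to Y^*$ and $x\colon K\to c_0$ by
\[
Te=e(0)y_0^*+e(1)y_1^*,\qquad x(t)=\frac{(1,t,t^2,t^3,\dots)}{\|y_0^*+ty_1^*\|}.
\]
The map $x$ is continuous and $\|Tx(t)\|=1$. The set $C=\overline{\co}(\T x(K))$ is compact, and it consists of the integrals $\int\theta x(t)\,d\omega(\theta,t)$ with $\omega\in\cP(\T\times K)$. By compactness of $C$, the set $\co(C\cup\frac14B_{c_0})$ is closed. So it is the unit ball of an equivalent norm on $c_0$, and we call the resulting space $E$.

If $g=\lambda c+(1-\lambda)a$ with $c\in C$, $a\in\frac14B_{c_0}$ and $0\leq\lambda\leq1$, then $\|Tg\|\leq\lambda+\frac12(1-\lambda)$. Thus $T$ has norm one on $E$, we have $x(K)\subseteq S_E$, and
\begin{equation}\label{eq:compact}
\begin{split}
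&\text{every sequence $(g_m)$ in $B_E$ with $\|Tg_m\|\to1$}\\
&\text{has a subsequence converging to a point of $C$.}
\end{split}
\end{equation}

Put $A(e,f)=(Te)(f)$. By uniform convexity, $Tx(t)$ strongly exposes a point $y(t)\in S_Y$, and $y$ is continuous. We claim that $(K,x,y,A)$ is a rigid system in $E\times Y$.

For $s\neq t$ the functionals $Tx(s)$ and $Tx(t)$ are linearly independent. Hence so are $x(s)$ and $x(t)$ and, by smoothness of $Y$, so are $y(s)$ and $y(t)$. This is (R2).

To check (R1), suppose that $A(g_m,h_m)\to1$. By \eqref{eq:compact} we may assume that $g_m\to g=\int\theta x(t)\,d\omega$. Then $(Tg)(h_m)\to1$, so by uniform convexity $(h_m)$ converges to some $h\in S_Y$. From
\[
1=A(g,h)=\int A(x(t),\theta h)\,d\omega(\theta,t)
\]
we get $\theta h=y(t)$ for $\omega$-almost all $(\theta,t)$. By (R2), only one pair $(\theta,t)$ can satisfy this equation. So $\omega$ is a Dirac measure and $(g,h)=(\theta x(t),\overline\theta y(t))$.

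For (R3), observe that for each $k\geq0$ the bounded bilinear form
\[
(e,f)\longmapsto e(k)y_0^*(f)+e(k+1)y_1^*(f)
\]
takes the value $t^k$ at $(x(t),y(t))$. Hence $u_\mu$ determines all moments of $\mu$, and therefore $\mu$ itself.

The claim is proved. The space $X=\cS(E)$ is isomorphic to $c_0$ and has the D2P by Lemma \ref{lem:S}. Proposition \ref{prop:atomless}, applied to the normalized Lebesgue measure on $K$, gives (2).

For (1), carry out this construction with $Y=\ell_2^2$ and the two coordinate functionals. It remains to treat $X\pten X$. By Proposition \ref{prop:atomless}, it suffices to show that $(K,x,x,A')$ is a rigid system in $E\times E$, where
\[
A'(e,f)=e(0)f(0)+e(1)f(1).
\]
We have $|A'(e,f)|\leq\|Te\|\|Tf\|$, and
\[
A'(x(s),x(t))=\frac{1+st}{\sqrt{(1+s^2)(1+t^2)}}\in(0,1],
\]
with the value one exactly when $s=t$. If $A'(g_m,h_m)\to1$, then by \eqref{eq:compact} we may assume that $g_m\to\int\theta x(s)\,d\omega$ and $h_m\to\int\theta'x(t)\,d\omega'$. Then
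\[
\iint\theta\theta'A'(x(s),x(t))\,d\omega(\theta,s)\,d\omega'(\theta',t)=1.
\]
So $(\theta',t)=(\overline\theta,s)$ almost everywhere for the product measure. By Fubini's theorem both measures are Dirac measures, and (R1) follows. Condition (R2) has already been checked, and (R3) follows as before from the forms $e(k)f(0)+e(k+1)f(1)$.
\end{proof}

\begin{corollary}
There is a Banach space with the D2P such that the unit ball of its symmetric projective tensor square has a point of continuity.
\end{corollary}

\begin{proof}
Take $X$ from Theorem \ref{thm:pc}(1). Its symmetric square embeds isomorphically into $X\pten X$, and the unit ball of the symmetric square becomes the closed absolutely convex hull of $\{\xi\otimes\xi:\xi\in B_X\}$. This subset of $B_{X\pten X}$ contains the point of continuity $\int x(t)\otimes x(t)\,d\mu(t)$.
\end{proof}

\begin{remark}
Integrals cannot be replaced by series in this argument. Suppose that $X$ has the D2P and $u=\sum_n\lambda_n\xi_n\otimes\zeta_n$, with unit vectors $\xi_n,\zeta_n$ and positive weights of sum one. Moving only $\xi_1$ shows that every weak neighbourhood of $u$ in the ball has diameter at least $2\lambda_1$. So the points of continuity found above have no optimal series representation. The comparison of the two kinds of representation, raised in \cite[Question 2.2]{ADGJR}, is studied in \cite{Jung}.
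\end{remark}

\subsection{Spaces with the Radon-Nikod\'ym property}

Throughout this subsection, $B_Y$ is assumed to be the closed convex hull of its strongly exposed points. This holds if $Y$ has the Radon-Nikod\'ym property \cite{Phelps}, and also if $Y$ is locally uniformly rotund. Define
\[
\rho(Y)=\inf\Big\|\sum_{k=1}^n\mu_k\,z_k\otimes y_k\Big\|_{c_0\pten Y}.
\]
The infimum is taken over all $n\in\N$, all pairwise linearly independent strongly exposed points $y_1,\dots,y_n$ of $B_Y$, and all $\mu_k\geq0$ with sum one.

\begin{theorem}\label{thm:rnp}
Let $Y$ be as above. Then $d(X\pten Y)\geq2\rho(Y)$ for every $X$ with the D2P, and equality holds for $X=\cS(\ell_1)$. Consequently, the following are equivalent.
\begin{itemize}
\item[(1)] $X\pten Y$ has the D2P whenever $X$ has the D2P.
\item[(2)] $\cS(\ell_1)\pten Y$ has the D2P.
\item[(3)] $Y$ is isometric to $\ell_1(I)$ for some set $I$.
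\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ contain exactly one point from each set $\T y$ with $y$ strongly exposed.

Let $X$ have the D2P and let $W$ be a weakly open subset of $B_{X\pten Y}$. By density, and after grouping terms, $W$ contains a convex combination $\sum_{k=1}^n\mu_k\xi_k\otimes y_k$ with $\xi_k\in B_X$ and distinct $y_k\in\Gamma$. Choose weakly open sets $W_k\subseteq B_X$ with $\sum_k\mu_kW_k\otimes y_k\subseteq W$. Given $0<\eps<1$, pick $h_k\in W_k-W_k$ and $\phi_k\in B_{X^*}$ with $\phi_k(h_k)=2-\eps$. For $\sigma\in\{-1,1\}^n$ put
\[
w_\sigma=\sum_k\sigma_k\mu_kh_k\otimes y_k\in W-W,\qquad
S_\sigma\xi=\sum_k\sigma_k\phi_k(\xi)z_k.
\]
Each $S_\sigma\colon X\to c_0$ is a contraction. The average of $(S_\sigma\otimes\id)w_\sigma$ over $\sigma$ is $(2-\eps)\sum_k\mu_kz_k\otimes y_k$. Hence $\diam W\geq(2-\eps)\rho(Y)$.

Now let $X=\cS(\ell_1)$, and fix $y_k$ and $\mu_k$ as in the definition of $\rho(Y)$. Consider the rigid system of Example \ref{ex:finite} and the measure $\mu=\sum_k\mu_k\delta_k$. Apply Lemma \ref{lem:S}(2) with $r=\frac12$. Each set $K_m$ has at most one point, so the sets $N_k=\{m:k\in K_m\}$ are pairwise disjoint. Given $\eta$, take $W$ from Theorem \ref{thm:local} with $Q=\id$ and $\cV=\{\nu:\sum_k|\nu(\{k\})-\mu_k|<\eta\}$.

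Let $w\in W$. Each $a_i$ is within $\eta/\gamma$ of $a_i\chi_{N_{t_i}}$, and we can write
\[
\sum_{i:\,t_i=k}\lambda_ia_i\chi_{N_k}=\nu(\{k\})\,c_k,
\]
where $c_k\in B_{c_0}$ is supported on $N_k$. By disjointness, the operator $a\mapsto\sum_{k\leq n}a(k)c_k$ is a contraction on $c_0$. Thus
\[
\|w-u_\mu\|\leq2\eta+\frac\eta\gamma+\Big\|\sum_k\mu_kc_k\otimes y_k\Big\|
\leq2\eta+\frac\eta\gamma+\Big\|\sum_k\mu_kz_k\otimes y_k\Big\|_{c_0\pten Y}.
\]
Since $\gamma$ does not depend on $\eta$, we obtain $d(X\pten Y)\leq2\rho(Y)$.

So (1) and (2) are both equivalent to $\rho(Y)=1$. This equality holds for $Y=\ell_1(I)$, because $c_0\pten\ell_1(I)=\ell_1(I,c_0)$. Conversely, assume that $\rho(Y)=1$. Take distinct $y_1,\dots,y_n\in\Gamma$ and scalars $\alpha_k$ with $\sum_k|\alpha_k|=1$. The tensor $\sum_k\alpha_kz_k\otimes y_k$ has the same norm as $\sum_k|\alpha_k|z_k\otimes y_k$, namely one. It is the average over $\sigma\in\{-1,1\}^n$ of the tensors
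\[
\Big(\sum_k\sigma_kz_k\Big)\otimes\Big(\sum_k\sigma_k\alpha_ky_k\Big),
\]
all of which have norm at most one. So each of them has norm one, and in particular $\|\sum_k\alpha_ky_k\|=1$. As $\Gamma$ spans a dense subspace, $Y$ is isometric to $\ell_1(\Gamma)$.
\end{proof}

\section{Factors with the Daugavet property}\label{section:daugavet}

In view of \cite{Rueda}, one might expect a positive answer to Question \ref{q:main} for factors with the Daugavet property. We first show that this fails too, and then we describe when it holds for a locally uniformly rotund second factor.

\subsection{Small weakly open sets}

\begin{theorem}\label{thm:daugavet}
\leavevmode
\begin{itemize}
\item[(1)] There is a separable space $X$ with the Daugavet property such that $d(X\pten\ell_p)=0$ for all $2<p<\infty$.
\item[(2)] There are separable spaces $X$ with the DD2P and $Y$ with the Daugavet property such that $d(X\pten Y)=0$.
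\end{itemize}
\end{theorem}

The proof uses a second way of enlarging a separable space $G$. Let $\Omega=(B_{G^*},w^*)\times[0,1]$ and $L_G=B_{G^*}\times(0,1]$. We identify $g\in G$ with the function $(\psi,s)\mapsto\psi(g)$, and $C_0(L_G)$ with the functions in $C(\Omega)$ that vanish at $s=0$. Put
\[
\cD(G)=G+C_0(L_G)\subseteq C(\Omega).
\]
This is a closed separable subspace. The formula $(Pg)(\psi,s)=g(\psi,0)$ defines a norm-one projection of $\cD(G)$ onto $G$ with kernel $C_0(L_G)$. The space $\cD(G)$ is a rich subspace in the sense of Kadets and Popov \cite{KP}, and the next lemma is the usual argument for such spaces.

\begin{lemma}\label{lem:D}
The space $\cD(G)$ has the Daugavet property, and $\ell_p(\cD(G))$ has the DD2P for $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $g\in B_{\cD(G)}$ and $h\in S_{\cD(G)}$, and pick $(\psi,s)\in\Omega$ with $|h(\psi,s)|=1$. Take a strictly monotone sequence $s_m\to s$ in $(0,1)$. Choose disjointly supported continuous functions $\varphi_m\colon[0,1]\to[0,1]$ with $\varphi_m(s_m)=1$ and $\varphi_m(0)=0$, and regard them as functions on $\Omega$. Then $g_m=(1-\varphi_m)g+\varphi_mh$ belongs to $B_{\cD(G)}$. The functions $g_m-g$ are uniformly bounded and disjointly supported, so $g_m\to g$ weakly. Moreover, $\|h+g_m\|\geq2|h(\psi,s_m)|\to2$. This proves \eqref{eq:daugavet}.

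Taking $h=-g$ and rescaling, we find for each $g\in\cD(G)$ a sequence $g_m\to g$ weakly with $\|g_m\|\leq\|g\|$ and $\|g-g_m\|\to2\|g\|$. Do this in every coordinate of a unit vector $\xi\in\ell_p(\cD(G))$. We obtain a sequence $(\xi_m)$ in the unit ball that converges weakly to $\xi$, and $\|\xi-\xi_m\|\to2$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:daugavet}]
Fix $2<p<\infty$ and $n\in\N$. We first record a consequence of \eqref{eq:krivine}. Let $L,L'$ be locally compact spaces. Suppose that each $g_i\in B_{\ell_p(C_0(L))}$ is supported on a single coordinate $j_i\leq n$, that $h_i\in B_{C_0(L')}$, and that the weights $\lambda_i\geq0$ satisfy $\sum_{i:\,j_i=j}\lambda_i\leq c$ for every $j$. The two norms on the right of \eqref{eq:krivine} are then at most $c^{1/2}n^{1/p}$ and $(nc)^{1/2}$. Hence
\begin{equation}\label{eq:lp}
\Big\|\sum_i\lambda_ig_i\otimes h_i\Big\|\leq\kappa\,c\,n^{1/2+1/p}.
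\end{equation}
When $L$ is a point, the first factor is $\ell_p$.

(1) Let $X=\cD(\ell_1)$. Consider the rigid system of Example \ref{ex:finite}, where $y_1,\dots,y_n$ are the first unit vectors of $\ell_p$, and let $\mu$ be the uniform measure. Take $W$ from Theorem \ref{thm:local} with $\cV=\{\nu:\max_k\nu(\{k\})<2/n\}$. For $w\in W$ we have $b_i=0$ and $a_i\in2B_{C_0(L_{\ell_1})}$. So \eqref{eq:lp}, with the factors interchanged, gives
\[
\|w-u_\mu\|\leq\eta+4\kappa\,n^{1/p-1/2}.
\]
The right-hand side can be made arbitrarily small.

(2) Put
\[
E=\ell_p(\ell_1),\quad F=\ell_1(\ell_p),\quad X=\ell_p(\cD(\ell_1)),\quad Y=\cD(F).
\]
By Lemma \ref{lem:D}, $X$ has the DD2P and $Y$ has the Daugavet property. Let $P\colon X\to E$ be the coordinatewise projection, and let $Q\colon Y\to F$ be the projection defined above. Their kernels are $\ell_p(C_0(L_{\ell_1}))$ and $C_0(L_F)$.

We regard the elements of $E$ and $F$ as matrices, with the outer sum running over the rows. Let $K=\{1,\dots,n\}^2$, let $x(j,k)\in E$ and $y(j,k)\in F$ be the matrix units, and put $A(e,f)=\sum_{j,k\leq n}e(j,k)f(j,k)$. If $e_j$ and $f_j$ denote the rows, then
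\begin{equation}\label{eq:rows}
|A(e,f)|\leq\sum_j\|e_j\|_1\|f_j\|_\infty\leq\sup_j\|e_j\|_1\sum_j\|f_j\|_p\leq\|e\|\|f\|.
\end{equation}
We claim that $(K,x,y,A)$ is rigid. Conditions (R2) and (R3) are clear. Suppose that $A(e,f)=1$ with $e\in B_E$ and $f\in B_F$. By \eqref{eq:rows}, every $j$ with $f_j\neq0$ satisfies $\|e_j\|_1=1$ and $\|f_j\|_\infty=\|f_j\|_p$. The first equality can hold for only one $j$, and the second says that $f_j$ has only one nonzero entry. Hence $(e,f)=(\theta x(t),\overline\theta y(t))$ for some $t\in K$ and $\theta\in\T$.

Now let $A(g_m,h_m)\to1$. Pass to a subsequence along which the entries indexed by $K$ converge. By the previous paragraph, $g_m(t)\to\theta$ and $h_m(t)\to\overline\theta$ for some $t\in K$ and $\theta\in\T$. Since $\|g_m\|,\|h_m\|\leq1$, this forces $g_m\to\theta x(t)$ and $h_m\to\overline\theta y(t)$ in norm. So (R1) holds.

Let $\mu$ be the uniform measure on $K$. Take $W$ from Theorem \ref{thm:local} with $\cV=\{\nu:\max_t\nu(\{t\})<2/n^2\}$. Let $w\in W$ and write $t_i=(j_i,k_i)$. The $j_i$-th coordinate of $\xi_i$ has norm at least $1-\eta$, so the rest of $\xi_i$ has norm at most $(p\eta)^{1/p}$. Let $a_i'$ be obtained from $a_i$ by keeping only the $j_i$-th coordinate. Then
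\[
\|a_i-a_i'\|\leq2(p\eta)^{1/p},\qquad\|a_i'\|\leq2,\qquad\|b_i\|\leq2,\qquad\|y(t_i)+b_i\|\leq2.
\]

We now apply \eqref{eq:lp} three times. For fixed $k$, the vectors $x(j,k)$ are isometrically equivalent to unit vectors of $\ell_p$. Using $c=2/n^2$ for the indices with $k_i=k$, and summing over $k$, we get
\[
\Big\|\sum_i\lambda_ix(t_i)\otimes b_i\Big\|\leq4\kappa\,n^{1/p-1/2}.
\]
For fixed $j$, the vectors $y(j,k)$ are unit vectors of a copy of $\ell_p$, and the $a_i'$ with $j_i=j$ lie in one copy of $C_0(L_{\ell_1})$. Using $c=2/n^2$ again, and summing over $j$, we get
\[
\Big\|\sum_i\lambda_ia_i'\otimes y(t_i)\Big\|\leq4\kappa\,n^{1/p-1/2}.
\]
Finally, using all indices at once with $c=2/n$, we get
\[
\Big\|\sum_i\lambda_ia_i'\otimes b_i\Big\|\leq8\kappa\,n^{1/p-1/2}.
\]
Altogether,
\[
\|w-u_\mu\|\leq\eta+4(p\eta)^{1/p}+16\kappa\,n^{1/p-1/2}
\]
for all $w\in W$. Since $n$ and $\eta$ are arbitrary, $d(X\pten Y)=0$.
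\end{proof}

Together with \cite[Corollary 3.6]{BLR3}, this determines which pairs of the standard hypotheses force the D2P in a projective tensor product.

\begin{corollary}
Let each of $\mathrm{(P)}$ and $\mathrm{(Q)}$ be the D2P, the DD2P, the SD2P or the Daugavet property. Then $X\pten Y$ has the D2P for all $X$ with $\mathrm{(P)}$ and all $Y$ with $\mathrm{(Q)}$ if and only if each of $\mathrm{(P)}$ and $\mathrm{(Q)}$ is the SD2P or the Daugavet property.
\end{corollary}

\begin{remark}
By Theorem \ref{thm:daugavet}(1) and \cite{Rueda}, the Daugavet space $\cD(\ell_1)$ fails the weak operator Daugavet property. That such spaces exist was shown by Hamad \cite{Hamad1}.
\end{remark}

\subsection{Subspaces of \texorpdfstring{$L_1$}{L1}}

Embeddability into $L_1$ was linked to the SD2P of $L_\infty\pten\ell_p^n$ in \cite{LLR}. Our last result shows that the same condition governs the D2P when the first factor ranges over all Daugavet spaces. In particular, the restriction $p>2$ in Theorem \ref{thm:daugavet}(1) is necessary.

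\begin{theorem}\label{thm:L1}
For a locally uniformly rotund space $Y$, the following are equivalent.
\begin{itemize}
\item[(1)] $X\pten Y$ has the D2P whenever $X$ has the Daugavet property.
\item[(2)] $\cD(\ell_1)\pten Y$ has the D2P.
\item[(3)] $Y$ is isometric to a subspace of an $L_1$-space.
\end{itemize}
The implication $(3)\Rightarrow(1)$ holds for every Banach space $Y$.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{lem:D}.

(2)$\Rightarrow$(3). Write $Z=C_0(L_{\ell_1})$. Let $y_1,\dots,y_n\in S_Y$ be pairwise linearly independent. They are strongly exposed, so Example \ref{ex:finite} applies. Let $\mu$ be the uniform measure and let $0<\eta<1/n$. Take $W$ from Theorem \ref{thm:local} with $\cV=\{\nu:\sum_k|\nu(\{k\})-1/n|<\eta\}$.

For $w\in W$, let $c_k\in Z$ be the weighted mean of the $a_i$ with $t_i=k$. Then $\|c_k\|\leq2$ and
\[
\|e_k+c_k\|\leq1+\eta,\qquad\Big\|w-u_\mu-\frac1n\sum_kc_k\otimes y_k\Big\|\leq3\eta.
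\]
Apply this to two points of $W$ at distance more than $2-\eta$, and subtract. We obtain $h_k\in Z$ with
\[
\|h_k\|\leq2+2\eta\qquad\text{and}\qquad\Big\|\frac1n\sum_kh_k\otimes y_k\Big\|_{Z\pten Y}>2-7\eta.
\]
A norming functional of this tensor is a contraction $T\colon Y\to Z^*$ with
\[
\frac1n\sum_k\|Ty_k\|\geq\frac{2-7\eta}{2+2\eta}.
\]
Since $\eta$ is arbitrary, for each finite subset of $S_Y$ and each $\eps>0$ there is a contraction $T\colon Y\to Z^*$ with $\|Ty\|>1-\eps$ on that subset. Thus $Y$ embeds isometrically into an ultrapower of the $L_1$-space $Z^*$. This ultrapower is again an $L_1$-space \cite[Theorem 3.3]{Heinrich}.

(3)$\Rightarrow$(1). Let $Y$ be a subspace of an $L_1$-space $M$, and let $W$ be a weakly open subset of $B_{X\pten Y}$. It contains a convex combination $\sum_{k=1}^n\mu_kW_k\otimes y_k$, with $y_k\in S_Y$ and $W_k$ weakly open in $B_X$.

The sets in \eqref{eq:daugavet} are weakly open and dense in $B_X$, and so are their finite intersections. Let $h$ run through a fine net of the sphere of a finite-dimensional subspace $X_0$. It follows that, given $\delta>0$, every weakly open subset of $B_X$ contains a point $\xi$ such that
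\[
\|h+c\xi\|\geq(1-\delta)(\|h\|+|c|)
\]
for all $h\in X_0$ and all scalars $c$. Given $\eps>0$, we can therefore choose $\xi_k^+,\xi_k^-\in W_k$ one after another so that
\[
(1+\eps)\Big\|\sum_k(c_k^+\xi_k^++c_k^-\xi_k^-)\Big\|\geq\sum_k(|c_k^+|+|c_k^-|)
\]
for all scalars $c_k^\pm$.

Take $\phi_k\in B_{M^*}$ with $\phi_k(y_k)=1$. Since $M^*$ is $1$-injective, the assignment $\xi_k^\pm\mapsto\pm\phi_k$ extends to an operator $S\colon X\to M^*$ with $\|S\|\leq1+\eps$. The bilinear form $(\xi,y)\mapsto(S\xi)(y)$ takes the values $\pm1$ at the points $\sum_k\mu_k\xi_k^\pm\otimes y_k$ of $W$. Hence $\diam W\geq2/(1+\eps)$.
\end{proof}

Theorem \ref{thm:daugavet}(2) produces small weakly open sets around different tensors, while Theorem \ref{thm:pc} produces them around a single one. We do not know whether the stronger conclusion is possible under the diametral hypothesis.

\begin{question}
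Can $B_{X\pten Y}$ have a point of continuity when $X$ and $Y$ both have the DD2P?
\end{question}

\end{document}
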